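# Playing against a random Breaker: the second-order term of the threshold, and winning without wasted moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groschwitz and Szabó, and independently Krivelevich and Kronenberg, showed that against a random Breaker the threshold biases of the perfect matching and Hamiltonicity games on $K_n$ are $(1+o(1))n$ and $(1+o(1))n/2$. We prove that they are $n-\Theta(\sqrt n)$ and $n/2-\Theta(\sqrt n)$. We also obtain $n/k-\Theta(\sqrt n)$ for minimum degree $k$, and for $k$-connectivity when $k\ge2$. If the bias is at least $\sqrt n\log^4 n$ below the leading term, Maker builds a perfect matching or a Hamilton cycle without wasting a single move. For connectivity we determine the limiting winning probability at every bias. For these games, this answers both questions of Groschwitz and Szabó.

## 1. Introduction

The *$(1:b)$ random-Breaker game* is played on the $N=\binom n2$ edges of $K_n$. In each round Maker claims one free edge of his choice. Breaker then claims $b$ free edges chosen uniformly at random, or all free edges if fewer remain. Maker wins if his graph has a prescribed property.

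We allow Maker private randomness. This gives him no advantage, since his random choices can be fixed in the best way. "Whp" means with probability tending to $1$ as $n\to\infty$. Logarithms are natural, $k$ is fixed, and $n$ is large.

### Previous results

Fix $\varepsilon>0$. Groschwitz and Szabó [1] proved that whp Maker builds

- a perfect matching in $n/2+O(\log n)$ moves if $b\le(1-\varepsilon)n$;
- a Hamilton cycle, and hence a connected graph, in $n+O(\log n)$ moves if $b\le(1-\varepsilon)n/2$.

Krivelevich and Kronenberg [2] independently obtained the same ranges of $b$, with more wasted moves. They also showed that Maker builds a $k$-connected graph if $b\le(1-\varepsilon)n/k$, for $k\ge2$.

In the other direction, the known bound comes from counting Maker's moves. For winning sets of size $m$, put $b_{\rm triv}=\lfloor N/m\rfloor-1$. Groschwitz and Szabó [1, Section 4] asked two questions.

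1. Does Maker win whp whenever $b\le b_{\rm triv}-\omega(1)$?
2. If $b\le(1-\varepsilon)b_{\rm triv}$, can he win whp in exactly $m$ moves?

To our knowledge, the results above were the best known and both questions were open.

### New results

**Theorem 1.** For every $k\ge1$ there are constants $c_k,C_k>0$ with the following properties.

(a) If $b\ge n/k-c_k\sqrt n$, then under any strategy Maker's final graph has minimum degree at least $k$ with probability $O(n^{-1/2})$.

(b) If $b\le n/k-C_k\sqrt n$, then Maker can whp build a spanning graph of minimum degree at least $k$. He can make it contain a perfect matching if $k=1$ and $n$ is even, contain a Hamilton cycle if $k=2$, and be $k$-connected if $k\ge2$.

Thus each of these games has threshold $n/k-\Theta(\sqrt n)$, and for them the answer to Question 1 is negative.

**Theorem 2.** If $n$ is even and $b\le n-\sqrt n\log^4n$, then Maker can whp build a perfect matching in exactly $n/2$ moves. If $b\le n/2-\sqrt n\log^4n$, then he can whp build a Hamilton cycle in exactly $n$ moves.

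This answers Question 2 positively for these games, in a larger range than was asked. By Theorem 1(a), the term $\sqrt n\log^4 n$ is best possible up to the logarithmic factor.

For connectivity the answer to Question 1 is positive, even at $b=b_{\rm triv}=\lfloor n/2\rfloor-1$.

**Theorem 3.** Consider the connectivity game.

(a) If $b\le n/2-1$, Maker can win whp in exactly $n-1$ moves.

(b) If $n$ is odd and $b=(n-1)/2$, his optimal winning probability is $1/2+o(1)$.

(c) If $b\ge n/2$ and $n\ge4$, he cannot win.

Besides standard concentration inequalities, we use two external results: the permutation description of random play [1], and the theorem of Frankston, Kahn, Narayanan and Park [3]. Both are stated where they are needed.

## 2. Survival of free edges

Put $q=b+1$ and $T=N/q$. Maker makes $\lceil T\rceil$ moves in total. *Time $t$* is the moment after $t$ rounds. For $t\le T$, the set $F_t$ of free edges at time $t$ has size
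$$f_t=N-qt=q(T-t).$$
For integers $t\le t'<T$, define
$$\rho(t,t')=\prod_{i=t}^{t'-1}\frac{f_{i+1}}{f_i-1},\qquad \kappa=\exp\Big(\frac{1+\log N}{q}\Big).$$
Since $f_i-1\ge(t'-i)q$, we have
$$\frac{f_{t'}}{f_t}\le\rho(t,t')\le\kappa\,\frac{f_{t'}}{f_t}.\tag{1}$$
When $q=\Theta(n)$, we have $\kappa=1+O(\log n/n)$.

**Lemma 4.** Fix any strategy of Maker, condition on the play up to time $t$, and let $A\subseteq F_t$. For $t\le t'<T$, $0<\lambda\le1$ and $y>0$,
$$\Pr\big(|A\cap F_{t'}|\ge(1+\lambda)\rho(t,t')|A|+y/\lambda\big)\le \mathrm e^{-y}.$$

*Proof.* Write $\rho=\rho(t,t')$. Given the play up to and including Maker's move in round $i+1$, the set $F_{i+1}$ is a uniform $f_{i+1}$-subset of the $f_i-1$ free edges. Hence $\Pr(S\subseteq F_{t'})\le\rho^{|S|}$ for every $S\subseteq A$. It follows that
$$\mathbb E\,\mathrm e^{\lambda|A\cap F_{t'}|}=\sum_{S\subseteq A}(\mathrm e^\lambda-1)^{|S|}\Pr(S\subseteq F_{t'})\le\exp\big((\lambda+\lambda^2)\rho|A|\big).$$
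Apply Markov's inequality. ∎

## 3. Proof of Theorem 1(a)

We first show that when $\sqrt n$ moves remain, the vertices that still need edges span only $O(\sqrt n)$ free edges, however Maker has selected them. We then show that these edges run out too early.

Put
$$K=1100,\qquad \delta=\mathrm e^{-2K-6},\qquad c_k=\delta/k^2,\qquad s=\lceil\sqrt n\rceil,\qquad L=\lceil T\rceil.$$
The assumption on $b$ gives $T\le n^2/(2b)\le kn/2+(\delta/2+o(1))\sqrt n$, so $L\le kn/2+\delta s$. We may assume $L\ge kn/2$, since otherwise Maker has too few moves. In particular $q=\Theta(n)$.

Let $U_t$ be the set of vertices of degree less than $k$ in Maker's graph at time $t$. Call his move in round $t+1$ *good* if both ends of the edge lie in $U_t$. The quantity $\sum_v\max(0,k-\deg v)$ starts at $kn$. A good move lowers it by $2$, and any other move lowers it by at most $1$. So if Maker wins, then
$$|U_t|\le2(L-t)\ \text{ for all }t,\qquad\text{and at most }2\delta s\text{ moves are not good.}\tag{2}$$

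### Step 1: few useful edges remain

Let $J$ be the largest integer with $2^Js\le L$, and put $t_j=L-2^js$ for $0\le j\le J$. Let $x_j$ be the largest number of edges of $F_{t_j}$ spanned by a subset of $U_{t_j}$ of size at most $2s$.

Fix $j\ge1$, condition on the play up to time $t_j$, and suppose $|U_{t_j}|\le2^{j+1}s$. Then $U_{t_j}$ has at most $(\mathrm e2^j)^{2s}\le \mathrm e^{4js}$ subsets of size at most $2s$. By (1) and $T\le L$, we have $\rho(t_j,t_{j-1})\le\kappa/2$.

Apply Lemma 4 to the free edges inside each of these subsets, with $\lambda=j^{-2}$ and $y=5js$. Since $U_{t_{j-1}}\subseteq U_{t_j}$, with probability at least $1-\mathrm e^{-js}$ we get
$$x_{j-1}\le\frac\kappa2(1+j^{-2})x_j+5j^3s.\tag{3}$$

For large $n$ we have $\kappa^J\prod_{j\ge1}(1+j^{-2})\le4$, because the infinite product equals $\sinh(\pi)/\pi<3.7$. Also $2^{-J}x_J\le(4s/n)\cdot2s^2\le9s$, and $\sum_{j\ge1}j^32^{-j}=26$. So if (3) holds for all $j$, then
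$$x_0\le4\Big(2^{-J}x_J+\sum_{j\ge1}2^{1-j}\,5j^3s\Big)\le4(9s+260s)\le Ks.$$
By (2), a win requires $|U_{t_0}|\le2s$. Therefore the probability that Maker wins and $U_{t_0}$ spans more than $Ks$ edges of $F_{t_0}$ is $O(\mathrm e^{-s})$.

### Step 2: these edges do not suffice

Condition on the play up to time $t_0$. Let $A$ be the set of free edges inside $U_{t_0}$, and assume $|A|\le Ks$. Every later good move claims an edge of $A$.

Put $t_*=L-\lceil\delta s\rceil$. For $t_0\le t\le t_*$, write $a_t=|A\cap F_t|$ and $\rho_t=\rho(t_0,t)$. By (1),
$$\delta/2\le\rho_t\le2(L-t)/s.$$
Let $I_t$ be the indicator that Maker claims an edge of $A$ in round $t+1$, and set
$$Z_t=\frac{a_t}{\rho_t}+\sum_{i=t_0}^{t-1}\frac{I_i}{\rho_i}.$$

Given the play up to and including that move, $a_{t+1}$ has mean $(a_t-I_t)\rho_{t+1}/\rho_t$. So $(Z_t)$ is a martingale, with $Z_{t_0}\le Ks$.

The number of edges Breaker takes from $A$ in round $t+1$ is hypergeometric. Its variance is at most its mean, which is at most $Ksb/(f_t-1)=O(1)$. Hence $\operatorname{Var}Z_{t_*}=O(s)$, and Chebyshev's inequality gives
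$$\Pr\big(Z_{t_*}>(K+1)s\big)=O(1/s).$$

On the other hand, if Maker wins, then (2) gives
$$Z_{t_*}\ge\frac s2\Big(\sum_{u=\lceil\delta s\rceil+1}^{s}\frac1u-\frac{2\delta s}{\delta s}\Big)\ge\frac s2\Big(\log\frac1\delta-3\Big)>(K+1)s.$$
So he wins with probability $O(n^{-1/2})$. ∎

## 4. Replacing Breaker by independent decay

In Sections 4–6 we assume $b\le n/k-D$, where $\sqrt n\le D\le\sqrt n\log^4n$. Put
$$\tau=\Big\lfloor\frac{kn}2+\frac D6\Big\rfloor,\qquad p=\frac D{4kn},\qquad r=\frac7D.$$

**Lemma 5.** Maker can generate graphs $K_n=G_0\supseteq G_1\supseteq\dots\supseteq G_\tau$, with $G_t$ known to him at time $t$, such that:

1. given the past, $G_{t+1}$ is obtained by deleting each edge of $G_t$ independently with a deterministic probability $r_t\le r$;
2. $\prod_{t<\tau}(1-r_t)\ge p$;
3. whp, for every $t\le\tau$, Breaker owns no edge of $G_t$ at time $t$.

*Proof.* Let $T_0=kn/2+D/3$ and $q_0=N/T_0=\Theta(n)$. Since
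$$(n/k-D+1)T_0\le n^2/2-nD/6+O(n)\le N,$$
we have $q\le q_0$, and so $f_t\ge q_0(T_0-t)$. Define $r_t=(1+n^{-1/3})/(T_0-t)$. Then $r_t\le r$ for $t\le\tau$.

In round $t+1$, Breaker's $b$ edges can be viewed as the first $b$ terms of a uniform ordering of the $f_t-1$ free edges. Maker privately generates such an ordering, consistent with Breaker's move. He independently samples $\xi_t\sim\mathrm{Bin}(f_t-1,r_t)$ and marks the first $\xi_t$ terms. He also marks each edge outside the ordering independently with probability $r_t$.

Given the past, every edge of $K_n$ is then marked independently with probability $r_t$. Let $G_{t+1}$ be $G_t$ without the marked edges. This gives property 1.

We have $\mathbb E\xi_t\ge(1+n^{-1/3})(q_0-1)$ and $q_0-1\ge b$. By Chernoff's bound, $\Pr(\xi_t<b)\le\exp(-\Omega(n^{1/3}))$. A union bound over $t$ gives property 3.

Finally, $\sum_{t<\tau}r_t^2=O(1/D)$ and $\sum_{t<\tau}r_t\le\log\frac{T_0}{T_0-\tau}+o(1)$. The product in property 2 is therefore at least $(1-o(1))D/(3kn)\ge p$. ∎

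Call an edge *alive* at time $t$ if it lies in $G_t$, and say that it *dies* when it is deleted. The lifetimes of the edges are independent, and $G_\tau$ stochastically contains $G(n,p)$.

Our strategies use only the process $(G_t)$, claim only alive edges, and finish by time $\tau$. By property 3 we may therefore ignore Breaker. An instruction to claim an edge that Maker already owns is skipped.

Call a pair of vertices *fresh* if the strategy has not yet used any information about its lifetime. Conditional on the information used so far, the fresh pairs are alive independently, each with probability at least $p$.

## 5. Proof of Theorem 1(b)

As in [1, 2], Maker builds most of the structure greedily and then repairs it with alternating paths or Pósa rotations. The point here is that $O(1/p)$ repairs of bounded cost suffice even when $p$ has order $n^{-1/2}$.

A *board* is a copy of $K_\nu$ or $K_{\nu,\nu}$. A *target* is a Hamilton cycle in the first case and a perfect matching in the second. A spanning subgraph $H$ of a board is *$u$-expanding* if:

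- its minimum degree is at least $8u$;
- for every set $S$ of $u$ vertices, all but at most $\nu/10$ vertices have a neighbour in $S$.

In the bipartite case, $S$ lies in one part and we count vertices of the other part.

**Lemma 6.** Let $\nu\ge30$ and $u\ge1$, and let $H$ be $u$-expanding. For every target $C$ of the board and every $e\in C$, there is a target consisting of edges of $C-e$ and at most four edges of $H$.

*Proof for matchings.* Define a digraph on the edges of $C$, with loops allowed. Put $f\to f'$ if the left end of $f$ is adjacent in $H$ to the right end of $f'$. At least $9\nu/10$ elements can be reached from $e$ by a walk of length two, and at least $9\nu/10$ elements can reach $e$ by such a walk. So $e$ lies on a directed cycle of length at most four. Replace the edges of $C$ on this cycle by the corresponding edges of $H$.

*Proof for cycles.* We may assume $e\notin H$. Write $C-e=v_1\dots v_\nu$ and split this path into three intervals, each with at least $\lfloor\nu/3\rfloor$ vertices. One interval, $Z$, contains at most half of $N_H(v_1)$ and at most half of $N_H(v_\nu)$.

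Choose $2u$ neighbours of $v_1$ lying on one side of $Z$, and $2u$ neighbours of $v_\nu$ lying on one side of $Z$. Comparing the $u$-th elements of these two sets gives subsets $X\subseteq N_H(v_1)$ and $Y\subseteq N_H(v_\nu)$ of size $u$, one of which entirely precedes the other.

For $v_i\in X$ and $v_j\in Y$, consider the Hamilton path
$$P_{ij}=\begin{cases}v_{i-1}\dots v_1\;v_i\dots v_j\;v_\nu\dots v_{j+1}&\text{if $X$ precedes $Y$},\\ v_{i-1}\dots v_j\;v_\nu\dots v_i\;v_1\dots v_{j-1}&\text{if $Y$ precedes $X$.}\end{cases}$$
It uses edges of $C-e$ and two edges of $H$. Its first vertex depends only on $i$ and ranges over a $u$-set $X^*$. Its last vertex depends only on $j$ and ranges over a $u$-set $Y^*$. All the paths $P_{ij}$ contain $Z$ as a subpath and traverse it in the same direction.

The interval $Z$ has more than $\nu/5$ edges. So it has an edge $zz'$, traversed from $z$ to $z'$, such that $z'$ has an $H$-neighbour $x^*\in X^*$ and $z$ has an $H$-neighbour $y^*\in Y^*$. Take the path $P_{ij}$ from $x^*$ to $y^*$, delete $zz'$, and add $x^*z'$ and $y^*z$. The result is a Hamilton cycle. ∎

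**Lemma 7.** Let $\nu\ge n/(3k)$ and $\nu p^2\ge1000$. Suppose all edges of a board are fresh and at least $\nu+12/p$ moves remain before time $\tau$. Then Maker can whp claim a target within $\nu+12/p$ moves.

*Proof.* Let $u=\lfloor\nu p/16\rfloor$, so $pu\ge60$ and $u=o(\nu)$. Whp the restriction of $G_\tau$ to the board is $u$-expanding. The degree condition follows from Chernoff's bound. If the second condition fails, there are disjoint sets of sizes $u$ and at least $\nu/20$ (in opposite parts, in the bipartite case) with no edge between them. This has probability at most $2\cdot4^\nu \mathrm e^{-pu\nu/20}=o(1)$. So whp the alive edges of the board form a $u$-expanding graph at all times up to $\tau$.

Maker first constructs a target that may have *gaps*, meaning edges he does not own.

- On $K_\nu$, he grows a path. If its current end has an alive edge to an unvisited vertex, he claims one such edge. Otherwise he extends the path by a gap. At the end he closes the cycle with a gap.
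- On $K_{\nu,\nu}$, he processes the left vertices in turn. He matches each to an unmatched right vertex, by claiming an alive edge if possible and by a gap otherwise.

Each step examines only fresh pairs. A step with $i$ candidates therefore creates a gap with conditional probability at most $(1-p)^i$. The number of gaps is dominated by a sum of independent Bernoulli variables with mean at most $\sum_{i\ge0}(1-p)^i=1/p$. Since $1/p\to\infty$, whp there are at most $2/p$ gaps.

While a gap $e$ remains, Maker applies Lemma 6 to the alive graph and tries to claim the at most four edges it provides. If he succeeds, the new target has fewer gaps. If one of these edges dies before he claims it, he keeps the old target and tries again.

An attempt costs at most four moves and fails with conditional probability at most $16r=o(1)$. By Markov's inequality, whp $3/p$ attempts suffice. ∎

*Proof of Theorem 1(b).* Take $C_k=300k^2$ and $D=C_k\sqrt n$. Then $\nu p^2\ge C_k^2/(48k^3)\ge1000$ whenever $\nu\ge n/(3k)$.

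For $k=1$, Maker builds a perfect matching between two disjoint sets of size $\lfloor n/2\rfloor$.

For $k\ge2$, he builds the following graph of Ferber and Hefetz [4]. He fixes $k-1$ disjoint parts of size $\nu=\lfloor n/(k-1)\rfloor$. He builds a Hamilton cycle on each part and a perfect matching between every two parts. For $k=2$ this is a Hamilton cycle of $K_n$.

Fewer than $k$ vertices are left over when $k\ge2$, and at most one when $k=1$. He joins each of them to $k$ vertices of the first part. Whp $G_\tau$ contains enough edges for this.

The boards are edge-disjoint, so each is fresh when he starts it. By Lemma 7 the total number of moves is at most $kn/2+12k^2/p+k^2\le\tau$.

It remains to check $k$-connectivity for $k\ge2$. Delete at most $k-1$ vertices from the union of the parts. If some part is untouched, it is connected and every remaining vertex of the other parts has a neighbour in it. Otherwise every part loses exactly one vertex and stays connected, and the matchings join the parts. Finally, adding a vertex with $k$ neighbours preserves $k$-connectivity. ∎

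## 6. Proof of Theorem 2

Now $k\in\{1,2\}$ and $D=\sqrt n\log^4n$. Thus
$$p=\Theta\Big(\frac{\log^4n}{\sqrt n}\Big),\qquad r=\frac7{\sqrt n\log^4n},\qquad h:=\Big\lceil\frac{2\log^2n}p\Big\rceil=\Theta\Big(\frac{\sqrt n}{\log^2n}\Big).$$
Maker plays greedily until $O(\sqrt n)$ vertices remain. He then splits the remaining work into small pieces, each of which can still be completed after losing any one edge.

### 6.1 Finding paths

We use the spread form of the theorem of Frankston, Kahn, Narayanan and Park [3, Theorems 1.1 and 1.6].

> There is an absolute constant $K_0$ with the following property. Let $A$ be a random subset of a finite set $E$, $|E|\ge2$, such that $\Pr(S\subseteq A)\le\sigma^{|S|}$ for all $S\subseteq E$. Keep each element of $E$ independently with probability at least $K_0\sigma\log|E|$. Then, with probability at least $1/2$, the kept set contains a possible value of $A$.

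**Lemma 8.** Let $d\ge\log n$, and let $W$ be a vertex set with $|W|\ge h/2$. Let $(x_i,y_i)_{i\le a}$ be pairs of *terminals* outside $W$, with $x_i=y_i$ allowed. Suppose that $ad\le|W|$ and that no vertex occurs more than four times in the list $x_1,y_1,\dots,x_a,y_a$. Suppose also that all pairs inside $W$, and all pairs between $W$ and the terminals, are fresh.

Then whp there are alive $x_i$–$y_i$ paths (cycles if $x_i=y_i$) whose interiors are disjoint $d$-subsets of $W$.

*Proof.* Let $w=|W|$. Fill the $ad$ interior positions of the paths by a uniformly random injection into $W$, and let $A$ be the resulting edge set.

Fix an edge set $S$ with $\Pr(S\subseteq A)>0$, and suppose it touches $z\le2|S|$ vertices of $W$. On these vertices $S$ induces at most $|S|$ disjoint paths, possibly single vertices. For $i=0,1,2$, let $n_i$ be the number of these paths that are joined to terminals by exactly $i$ edges of $S$. Then $|S|=z-n_0+n_2$. A path counted by $n_2$ has $d$ vertices, so $n_2\le|S|/d$.

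If $S\subseteq A$, a path counted by $n_0$ occupies its positions in one of at most $2w$ ways. Any other path does so in one of at most four ways. A specified assignment of $z$ vertices to positions has probability $1/(w(w-1)\cdots(w-z+1))\le(\mathrm e/w)^z$. Therefore
$$\Pr(S\subseteq A)\le4^{|S|}w^{n_0}(\mathrm e/w)^z\le(4\mathrm e^2/w)^{|S|}w^{n_2}\le(4\mathrm e^3/w)^{|S|},$$
where the last step uses $w\le n$ and $d\ge\log n$.

By the quoted theorem, some edge probability $p'=O(\log n/w)$ gives the required paths with probability at least $1/2$. Since $p\ge\log^2n/w$, the alive fresh pairs stochastically contain a union of $\Omega(\log n)$ independent such samples. ∎

### 6.2 Guarding boxes

A *box* is a set of edges together with a family of subsets, called *options*, such that every edge of the box is avoided by some option. Maker *settles* a box by claiming exactly the edges of one option.

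Suppose Maker is given edge-disjoint boxes whose edges are all alive and unclaimed. He *guards* them as follows.

- Initially all boxes are *idle*. When an edge of an idle box dies, the box stops being idle and joins a queue.
- If the queue is nonempty, Maker works on its first box, using an option with no dead edge. A box leaves the queue permanently once it is settled.
- If the queue is empty, he may claim an edge outside the boxes. Alternatively, he may put an idle box in the queue and start settling it at once.

Guarding *fails* if two edges of an idle box die in the same round, or if an edge of a box in the queue dies. Until it fails, Maker can follow these rules.

**Lemma 9.** Suppose each box has at most $g=O(\log^2n)$ edges, and there are at most $M=O(\sqrt n)$ box edges in total. If guarding lasts at most $M$ rounds, all before time $\tau$, then whp it does not fail.

*Proof.* Let $\ell=\lceil\log n\rceil$, and note that $Mr=O(\log^{-4}n)$. The probability that at least $\ell$ box edges die in a given window of $g(\ell+1)$ rounds is at most
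$$\big(Mrg(\ell+1)\big)^\ell=o(1/n).$$
So whp this happens in no window.

Assume this, and consider a period that starts when a box joins the empty queue and ends when the queue is next empty. During its first $g(\ell+1)$ rounds at most $\ell$ boxes join: at most $\ell-1$ through deaths and at most one by choice. They need at most $g\ell$ moves, so the period ends within these rounds unless guarding fails. Hence, before any failure, the queue never holds more than $\ell$ boxes.

The probability that in some round a queue of at most $\ell$ boxes loses an edge is at most $M\ell gr=O(1/\log n)$. The probability that two edges of one box ever die in the same round is at most $M^2gr^2=o(1)$. ∎

### 6.3 Perfect matchings

Let $d$ be the least odd integer with $d\ge\log n$, and let $m=h(d+1)$, which is even.

While more than $m$ vertices are unmatched, Maker picks one of them and claims an alive edge from it to another unmatched vertex. Each step examines at least $h$ fresh pairs. So the probability that some step is impossible is at most $n(1-p)^h=o(1)$.

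All pairs among the last $m$ vertices are fresh. Apply Lemma 8 with $h$ of these vertices as terminals $x_i=y_i$, and the other $hd$ as $W$. Whp the $m$ vertices are partitioned into alive cycles of even length $d+1$.

Each cycle is a box whose options are its two perfect matchings. Maker guards these boxes, starting an idle one whenever the queue is empty. By Lemma 9 he whp settles them all. His edges then form a perfect matching, so he has made exactly $n/2\le\tau$ moves.

### 6.4 Hamilton cycles

We use a standard type of absorber, made from a cycle and connecting paths; see [5, 6, 7]. Let $j$ be the least odd integer with $j\ge\log n$, and put $d=2j$. A *switch at $v$* consists of a cycle
$$v\,u_1\,w_0\,u_2\,w_1\,u_3\,w_2\cdots u_j\,w_{j-1}\,v$$
and disjoint paths $Q_i$ from $u_i$ to $w_i$, for $1\le i\le j-1$, whose interiors avoid the cycle.

The edges $w_iu_{i+1}$, for $0\le i<j$, are the *off-edges*. The other edges of the cycle are the *on-edges*. Together with the paths $Q_i$, the off-edges and the on-edges form, respectively, the paths
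$$w_0\,Q_1Q_2\cdots Q_{j-1}\,u_j\qquad\text{and}\qquad w_0\,Q_2Q_4\cdots Q_{j-1}\,v\,Q_1Q_3\cdots Q_{j-2}\,u_j .$$
Both run from the *entrance* $w_0$ to the *exit* $u_j$. The second covers the whole switch, and the first covers all of it except $v$.

**Phase 1: a long path.** Put
$$m=2h+4hd+(4hj+1)d=\Theta(\sqrt n).$$
Maker claims any edge at time $0$. He extends it greedily along alive edges, always at the same end, to a path $P$ on $n-m$ vertices. As in Section 6.3, this succeeds whp.

Let $x,y$ be the ends of $P$. All pairs among $x$, $y$ and the $m$ unused vertices are fresh. Partition the unused vertices into sets $R_1,R_2,X_1,X_2,Y$ with
$$|R_i|=h,\qquad |X_i|=2hd,\qquad |Y|=(4hj+1)d,$$
and put $R=R_1\cup R_2$.

**Phase 2: a plan.** This phase takes no moves. For $i=1,2$, apply Lemma 8 with $W=X_i$ to find two alive cycles of length $d+1$ through each $v\in R_i$. The other vertices of these cycles partition $X_i$. Label each of the $4h$ cycles as in a switch.

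Next apply Lemma 8 with $W=Y$ to find the following alive paths, called *links*:

- the $4h(j-1)$ paths $Q_i$ that turn the cycles into switches;
- $4h+1$ paths that chain the switches together: one from $y$ to the first entrance, one from each exit to the next entrance, and one from the last exit to $x$.

The interiors of these $4hj+1$ links partition $Y$. The three applications of Lemma 8 examine disjoint sets of pairs, so all succeed whp. The plan has the following property.

> $(*)$ Set every switch on or off, so that no $v\in R$ has both of its switches on. Then $P$, the links, and the selected on- and off-edges form one cycle. It misses exactly those $v\in R$ whose two switches are both off.

For $v\in R$, let $B_v$ be the edge set of the two cycles through $v$. It is a box with the two disjoint options (on, off) and (off, on).

**Phase 3: claiming the links.** Maker guards the boxes $B_v$. Whenever the queue is empty, he considers the next link edge. He claims it if it is alive. Otherwise he declares it *lost* and goes on without spending a move. The phase ends when, on his turn, all link edges have been considered and the queue is empty.

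The plan has $O(m)$ edges, so the phase lasts $O(m)$ rounds. By Lemma 9, whp guarding does not fail. The expected number of planned edges that die during the phase is
$$O(m^2r)=O(\sqrt n/\log^4n)=o(h/d).$$
Hence whp at most $h/(4d)$ of them die. In that case at most $h/(4d)$ link edges are lost. Also, each set $R_i'=\{v\in R_i:B_v\text{ is idle}\}$ has size at least $h/2$.

**Phase 4: replacing the lost edges.** Every link edge has an end in $Y$. So each lost edge can be assigned an index $i\in\{1,2\}$ such that it has no end in $X_i$.

The pairs inside $R_i$, and the pairs between $R_i$ and $X_{3-i}\cup Y\cup\{x,y\}$, are still fresh. Apply Lemma 8 with $W=R_i'$, listing the ends of each lost edge of index $i$ twice. Each terminal occurs at most four times, and at most $2d\cdot h/(4d)=h/2$ interior vertices are needed.

Thus whp every lost edge $e$ gets two alive *detours* joining its ends. The interiors of all detours are disjoint subsets of $R_1'\cup R_2'$.

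For each lost edge $e$, let $B_e$ be the union of its two detours and of the boxes $B_v$ of their interior vertices. An option of $B_e$ consists of:

- the edges of one of the two detours;
- the setting (off, off) for each interior vertex of that detour;
- one of the two options of $B_v$ for each interior vertex $v$ of the other detour.

This makes $B_e$ a box. To avoid an edge of a detour, choose the other detour. To avoid an edge of $B_v$, choose the detour not containing $v$, together with the option of $B_v$ that avoids the edge.

Maker now guards the boxes $B_e$ together with the idle boxes $B_v$ not contained in any of them. He starts an idle box whenever the queue is empty. These boxes are edge-disjoint, alive and unclaimed. Each has $O(d^2)$ edges, and they have $O(m)$ edges in total. By Lemma 9 he whp settles them all.

**The outcome.** Maker's graph is the cycle from $(*)$ with every lost edge replaced by its chosen detour. The vertices missed by the cycle from $(*)$ are exactly the interior vertices of the chosen detours. So his graph is a Hamilton cycle and contains no other edge.

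At every stage his edges lie in some Hamilton cycle of $K_n$, so the strategy never runs beyond time $n\le\tau$. He wins in exactly $n$ moves. ∎

## 7. Proof of Theorem 3

If $b\ge n/2$ and $n\ge4$, then $(n-2)q\ge N$, so Maker has at most $n-2$ moves. This proves (c).

Now let $q\le(n+1)/2$. Since $N=1+(n-2)(n+1)/2$,
$$f_t\ge1+(n-2-t)\frac{n+1}2\qquad(0\le t\le n-2).\tag{4}$$
In case (b) equality holds, so $f_{n-2}=1$. In case (a) we have $f_{n-2}\ge n/2$.

By [1, Proposition 2.1], the game has the same distribution if Breaker picks a hidden uniform ordering of $E(K_n)$ and always takes the first free edge. Let $H(f)$ consist of the last $\lceil f\rceil$ edges of this ordering. Breaker passes over claimed edges only, so at time $t$ she owns no edge of $H(f_t)$.

### Maker's strategy

Split the vertices into halves $V_1,V_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $a=\lceil n^{1/4}\rceil$. In each half fix $a$ disjoint *cores* of size $z=\lfloor n/(4a)\rfloor$.

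A fixed set of $m$ edges is disjoint from $H(f)$ with probability at most $\mathrm e^{-fm/N}$. So whp all of the following hold.

1. Every core induces a connected subgraph of $H(N/3)$. The failure probability is at most $2a\sum_{1\le i\le z/2}\binom zi\mathrm e^{-iz/6}$.
2. Every vertex outside the cores has an $H(an/2)$-neighbour in some core of its own half. The failure probability is at most $n\mathrm e^{-a/5}$.
3. Every two cores are joined by an edge of $H(n/2)$. The failure probability is at most $4a^2\mathrm e^{-z^2/n}$.

Maker first builds a spanning tree on each core. Next he attaches every other vertex to a core in its own half. Then he joins the cores within each half into one tree.

By (4), during these three stages we have $f_t\ge N/3$, $f_t\ge an/2$ and $f_t\ge n/2$, respectively. So properties 1–3 guarantee a suitable free edge at every move. After $n-2$ moves his graph consists of a spanning tree of $V_1$ and a spanning tree of $V_2$.

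In case (a), $f_{n-2}\ge n/2$, so property 3 provides a free edge joining the two trees. This proves (a).

In case (b), the last edge of the ordering joins $V_1$ to $V_2$ with probability at least $1/2$. If it does, and properties 1–3 hold, it is free at time $n-2$. So Maker wins with probability at least $1/2-o(1)$.

### The upper bound in (b)

Fix any strategy. Maker has exactly $n-1$ moves, so to win he must have exactly $n-t$ components at every time $t$. Let $s=\lceil\sqrt n\rceil$ and $t_1=n-s$, so that $f_{t_1}=\Theta(n^{3/2})$.

A cut of $K_n$ has at most $(1/2+o(1))N$ edges. By Hoeffding's inequality, the number of its edges in $H(f_{t_1})$ exceeds the mean by $n^{4/3}$ with probability $\exp(-\Omega(n^{7/6}))$. This allows a union bound over all $2^n$ cuts.

The set $F_{t_1}$ has the same size as $H(f_{t_1})$ and contains all but at most $n$ of its edges. Hence whp every cut contains at most $(1/2+o(1))f_{t_1}$ edges of $F_{t_1}$.

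Condition on such a position in which Maker has $s$ components. At most $2^s$ cuts split no component. Apply Lemma 4 to the free edges of each of these cuts, with $t'=n-3$, $\lambda=n^{-1/4}$ and $y=s$. Since $f_{n-3}=\Theta(n)$, whp each of them contains at most $(1/2+o(1))f_{n-3}$ edges of $F_{n-3}$.

If Maker can still win after move $n-2$, his two components form one of these cuts. Breaker then leaves a single edge, uniform among the $f_{n-3}-1$ free edges. Maker wins only if this edge crosses the cut, which has probability at most $1/2+o(1)$. ∎

## 8. Remaining questions

We have not determined whether the $\sqrt n$ term in Theorem 1 has a sharp constant. We also do not know whether the factor $\log^4n$ in Theorem 2 can be replaced by an arbitrary function tending to infinity.
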